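\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nG}[1]{\|#1\|_G}
\newcommand{\nF}[1]{\|#1\|_F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}

\title{The Optimal Rate of Blind Null-Space Learning\\ for MIMO Underlay Cognitive Radio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how fast a MIMO Secondary User (SU) can blindly learn the null space of its interference channel to a Primary User (PU). The SU has $n$ antennas and the PU has $r<n$. After each transmission cycle, the SU learns only whether the interference went up or down. We show that the optimal number of cycles for suppressing the interference by a factor $\eps$ on $n-r$ spatial dimensions is
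\[
m(n-m)\log_2(1/\eps)+O(\log\log(1/\eps)),\qquad m=\min\{r,\lfloor n/2\rfloor\}.
\]
A deterministic blind Gram--Schmidt technique attains this bound on every channel, with no assumption on the singular values. The lower bound holds for randomized algorithms and for arbitrary linear threshold feedback. When the PU has many antennas, it is larger than the number of bits needed to describe the null space. We also find the optimal number of cycles, to leading order, when the SU can rank the interference levels within long learning stages.
\end{abstract}

\section{Introduction}

Multiple antennas allow a Secondary User (SU) in an underlay cognitive radio network to share a band with a Primary User (PU). The SU causes no interference if it transmits in the null space of the channel $H\in\comp^{r\times n}$ from its $n$ antennas to the $r<n$ receive antennas of the PU \cite{ZL}. The PU does not report this channel. However, its power control often reveals whether the interference has gone up or down. Each such observation takes a whole transmission cycle, so the number of cycles is the main cost of learning.

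Noam and Goldsmith \cite{NG1} showed that these observations suffice. Their Blind Null Space Learning (BNSL) algorithm carries out the cyclic Jacobi technique on the unobserved matrix $H^*H$. They proved global linear convergence, with a contraction factor of $1-2^{-(n-1)(n-2)/2}$ per sweep, and a final quadratic phase that depends on the eigenvalue gaps. To reach accuracy $\eps$, the global bound requires $2^{O(n^2)}\log^2(1/\eps)$ cycles. In \cite{NG2} they extended the method to one-bit observations. Xu and Zhang \cite{XZ} estimated $H^*H$ from one-bit feedback by a cutting plane method, using $O(n^3/\eps^2)$ intervals. Kumar and Dasgupta \cite{KD} estimated a real positive definite form entry by entry, using $\frac{n(n+1)}2\log(2n^2\kappa^2/\eps)+n$ comparisons, where $\kappa$ is the condition number. None of these works identifies the best possible rate.

The objective of this work is to find that rate. Let
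\begin{equation}\label{eq:D}
m=\min\{r,\lfloor n/2\rfloor\},\qquad D=m(n-m)=\max_{0\le s\le r}s(n-s).
\end{equation}
Our main result, Theorem~\ref{thm:main}, is that $D\log_2(1/\eps)+O(\log\log(1/\eps))$ cycles are necessary and sufficient, for every pair $r<n$. Thus the best rate of interference suppression is $(10\log_{10}2)/D$ dB per cycle. The null space has $r(n-r)$ complex parameters, and this number equals $D$ when $r\le\lceil n/2\rceil$. For larger $r$ the number of parameters falls, but the cost does not. For example, when $r=n-1$, finding the single null vector takes about $\lfloor n^2/4\rfloor\log_2(1/\eps)$ cycles, although $(n-1)\log_2(1/\eps)$ bits describe it.

Section~\ref{sec:problem} states the problem. Section~\ref{sec:gs} develops a blind Gram--Schmidt step, from which Section~\ref{sec:alg} builds two learning algorithms. Their convergence and optimality are the subject of Section~\ref{sec:conv}, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

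\section{Problem Formulation}\label{sec:problem}

We use the flat fading model of \cite{NG1,NG2}, with $n=n_t$ and $r=n_r$. The channel $H\ne0$ is fixed and unknown, and $G=H^*H$. In cycle $t$ the SU transmits a probe $x(t)\in\comp^n$, which may depend on its earlier observations. The interference power at the PU is then $\|Hx(t)\|^2$.

\begin{assumption}\label{as:bit}
At the end of each cycle $t\ge2$ the SU observes one bit. The bit is \emph{up} if $\|Hx(t)\|\ge\|Hx(t-1)\|$, and \emph{down} otherwise.
\end{assumption}

This is the weakest form of the observation constraint in \cite{NG2}. The model of \cite{NG1}, in which all cycles of a learning stage can be compared, is treated in Section~\ref{sec:long}. Multiplying all probes by one constant changes no observation, so our algorithms can be scaled to meet any transmit power constraint.

\begin{definition}
A pre-coding matrix $T\in\comp^{n\times(n-r)}$ with $T^*T=I$ is \emph{$\eps$-accurate} if $\|HT\|^2\le\eps\|H\|^2$. Let $N^*(\eps)$ be the least $N$ such that some algorithm, possibly randomized, uses at most $N$ cycles and, for every $H$, returns an $\eps$-accurate $T$ with probability at least $1/2$.
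\end{definition}

Here $\|\cdot\|$ is the Euclidean or spectral norm, and $\nF{\cdot}$ is the Frobenius norm. Using the latter in the definition would change $\eps$ by a factor of at most $n$. Logarithms are to base 2, and $0<\eps<1$. We write
\[
\ip{x}{y}_G=x^*Gy,\qquad \nG{x}=\|Hx\|,\qquad L=\log(n/\eps).
\]
Note that $n\le 2D$ and $nr\le4D$.

The SU begins with $n-1$ comparisons, which find the coordinate vector $e_*$ that maximizes $\nG{e_i}$. In analyzing the algorithms we rescale $H$ so that $\nG{e_*}=1$. Then $\nG{e_i}\le1\le\|H\|$ for all $i$. By transmitting $x$ and then $\lambda e_*$, the SU learns whether $\nG{x}\le\lambda$. We call this pair of cycles a \emph{test}.

\section{Blind Gram--Schmidt Orthogonalization}\label{sec:gs}

The Jacobi technique applies unitary rotations until all the eigenvectors of $G$ are separated. We instead subtract from each vector its projections, with respect to $\ip{\cdot}{\cdot}_G$, on a few \emph{pivots}. Throughout, $b$ is a positive integer and $\zeta=2^{-b}$.

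\subsection{A One-Bit Line Search}

The following search obtains a full bit from every cycle but the first. It uses the reflection device familiar from the game of ``hotter or colder''.

\begin{lemma}\label{lem:search}
Let $\nG p>0$ and $c=\ip pw_G/\nG p^2$, and suppose that $|c|\le\rho$ for a known $\rho>0$. In $2b+1$ cycles the SU can find $\hat c$ with $|\hat c|\le\sqrt2\rho$ and $|\hat c-c|\le\sqrt2\zeta\rho$.
\end{lemma}
\begin{IEEEproof}
We have $\nG{w-zp}^2=\nG p^2|z-c|^2+\text{const}$. Hence two consecutive probes of the form $w-zp$ reveal which of their two values of $z$ is closer to $c$. Start with the square with corners $\pm\rho\pm i\rho$ and with $z=(1+i)\rho/3$. To halve the current rectangle along a horizontal or vertical line, let the next $z$ be the mirror image of the previous one in that line. The coordinates of $z$ are never dyadic multiples of $\rho$, so the two points differ, and the bit identifies a closed half that contains $c$. After $b$ halvings in each direction, return the center.
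\end{IEEEproof}

\subsection{The Blind Gram--Schmidt Step}

Suppose that $\zeta\le1/(2n)$ and that the pivots $p_1,\dots,p_s$, $s\le n$, satisfy
\begin{equation}\label{eq:piv}
1-\zeta^8\le\nG{p_i}^2\le1,\qquad |\ip{p_i}{p_k}_G|\le\zeta\quad(i\ne k).
\end{equation}
By Gershgorin's theorem, their Gram matrix has all eigenvalues at least $1/2$. In particular the vectors $Hp_i$ are independent, so $s\le r$. Given $w$ and $\mu>0$, apply Lemma~\ref{lem:search} to each pair $(p_i,w)$ with $\rho=2\mu$, call the results $\hat c_i$, and define
\[
\operatorname{Reduce}(w,\mu)=w-\textstyle\sum_i\hat c_ip_i.
\]

\begin{lemma}\label{lem:reduce}
If $|\ip{p_i}w_G|\le\mu$ for all $i$, then $w'=\operatorname{Reduce}(w,\mu)$ satisfies $\nG{w'-w}\le3n\mu$ and $|\ip{p_i}{w'}_G|\le3n\zeta\mu$ for all $i$.
\end{lemma}
\begin{IEEEproof}
The true coefficients $c_i$ have modulus at most $2\mu$. Thus $|\hat c_i|\le3\mu$ and $|\hat c_i-c_i|\le3\zeta\mu$. The first claim follows at once. The second follows from
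$\ip{p_i}{w'}_G=(c_i-\hat c_i)\nG{p_i}^2-\sum_{k\ne i}\hat c_k\ip{p_i}{p_k}_G$.
\end{IEEEproof}

\section{Blind Null Space Learning via the Gram--Schmidt Technique}\label{sec:alg}

\subsection{The Gram--Schmidt BNSL (GS-BNSL) Algorithm}

Fix an integer $a\ge1$, and put $\gamma=2^{-a}$ and $b=a+\lceil\log(18n^2)\rceil$, so that $18n^2\zeta\le\gamma$. The SU keeps a list of pivots and a list of \emph{residuals}. Initially there are no pivots, and the residuals are $e_1,\dots,e_n$. The routine Sweep$(\lambda)$ in Table~\ref{tab:sweep} starts from residuals with $\nG w\le\lambda$. It either brings a residual below $\gamma\lambda$ or promotes it to a pivot. The second reduction before a promotion is the classical reorthogonalization step \cite{Par}.

\begin{table}[ht]
\caption{One Sweep of the GS-BNSL Algorithm}\label{tab:sweep}
\normalsize
Sweep$(\lambda)$: for each residual $w$ in turn, using the current list of pivots,
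\begin{enumerate}
\item Set $w\leftarrow\operatorname{Reduce}(w,\lambda)$.
\item Test whether $\nG w\le\gamma\lambda$. If so, keep $w$ and go to the next residual.
\item Otherwise set $w\leftarrow\operatorname{Reduce}(w,3n\zeta\lambda)$.
\item Locate $\nG w$ in $[0,4n\lambda]$ by bisection with $10b$ tests, and let $\nu$ be the upper end of the last interval. Remove $w$ from the residuals and add $w/\nu$ to the pivots.
\end{enumerate}
\end{table}

The GS-BNSL algorithm runs Sweep$(1)$, Sweep$(\gamma)$, Sweep$(\gamma^2)$, and so on. After $k$ sweeps, its pre-coding matrix $T_k$ consists of any $n-r$ orthonormal vectors in the span of the residuals. A sweep with $s$ pivots refines $s(n-s)$ complex coefficients, which explains the constant $D$ in \eqref{eq:D}.

\subsection{The Reduced Overhead BNSL (RO-BNSL) Algorithm}

Every sweep above spends some cycles on tests and on the first probe of each line search. The \emph{fast sweep} in Table~\ref{tab:fast} avoids both. All its probes have nearly the same interference power, so the last probe of one search can serve as the reference for the next. In place of the tests, one bit pattern is reserved as an alarm. For a large absolute constant $C_0$, let
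\[
\ell=\lceil\log(C_0n^2L)\rceil,\quad \xi=2^{-\ell},\quad h=\xi^5,\quad \chi=8\ell\xi,\quad g=(1+3\chi)\xi,\quad a=20\ell .
\]

\begin{table}[ht]
\caption{One Fast Sweep}\label{tab:fast}
\normalsize
For each residual $w$ and each $q\in\{p_1,ip_1,\dots,p_s,ip_s\}$, with $u=w/\lambda$:
\begin{enumerate}
\item Transmit $x_1=(1+\theta)q+hu$. Set $J=[-\chi,1+\chi]$ if the bit is up, and $J=[-1-\chi,\chi]$ otherwise.
\item For $k=2,\dots,\ell$: let $z$ be the midpoint of $J$, set $\theta\leftarrow\theta-hz$, and transmit $x_k=(1+\theta)q+khu$. Keep the upper half of $J$ if the bit is up, and the lower half otherwise.
\item Let $\hat c(w,q)$ be the midpoint of $J$, and set $\theta\leftarrow\theta+\ell h\,\hat c(w,q)$. If all the bits in step 2 were up, raise the alarm.
\end{enumerate}
Then replace every residual $w$ by $w-\lambda\sum_q\hat c(w,q)q$, and set $\lambda\leftarrow g\lambda$.
\end{table}

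The RO-BNSL algorithm runs Sweep$(1)$ and sets $\lambda=\gamma$. While $n\lambda^2>\eps$, it repeats the following \emph{phase}.
\begin{enumerate}
\item Transmit $p_1$ and set $\theta=0$. Run fast sweeps until one of them ends with the alarm raised or with $n\lambda^2\le\eps$.
\item If $k$ fast sweeps were run in this phase, restore the residuals and $\lambda$ to their values at the start of fast sweep number $\max\{1,k-7\}$.
\item Run Sweep$(2\sqrt n\lambda)$ and set $\lambda\leftarrow2\sqrt n\gamma\lambda$.
\end{enumerate}
The output is formed from the residuals as before.

\section{Convergence}\label{sec:conv}

\subsection{Overview of Earlier Convergence Results}

Let $P$ be the norm of the strictly upper triangular part of the rotated matrix in the BNSL algorithm, and let $\eta$ be the accuracy of its line searches. Building on Fernando's analysis of the Jacobi technique \cite{Fer}, Noam and Goldsmith \cite[Sec.~V]{NG1} bound the value of $P^2$ after one more sweep by
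\[
\bigl(1-2^{-(n-1)(n-2)/2}\bigr)P^2+O(n^2\eta^2\nF G^2).
\]
They also prove quadratic convergence, down to an interference of order $\eta^2$, once $P$ is small compared with the eigenvalue gaps. A single Jacobi sweep with $\eta=\sqrt\eps$ already takes about $\binom n2\log(1/\eps)$ cycles. To leading order, this is at least the cost of an entire run of either algorithm above.

Comparisons have also been studied for general smooth convex minimization in dimension $d$. Cutting plane methods use $O(d^2\log(1/\eps)\log(d/\eps))$ of them \cite{RM}. For condition number $\kappa$, Lobanov \cite{Lob} uses $O(d\sqrt\kappa\log(1/\eps))$, and proves lower bounds of order $d\sqrt\kappa$ for $\kappa\le d^2$ and of order $d\log(1/\eps)$ for bounded $\kappa$. In the problem considered here, a coefficient quadratic in the dimension can be forced in front of $\log(1/\eps)$, and we determine it exactly.

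\subsection{Global Linear Convergence Rate}

The implied constants in this subsection are absolute.

\begin{theorem}\label{thm:gs}
For every $H$ and every $k\ge1$, the GS-BNSL algorithm satisfies
\[
\|HT_k\|^2\le n\,4^{-ak}\|H\|^2 ,
\]
and its first $k$ sweeps take at most $k\bigl((2b+1)D+2n\bigr)+O(Db)$ cycles. With $a=\lceil\sqrt{L\log n}\rceil$, it returns an $\eps$-accurate matrix after at most $D\log(1/\eps)+O(D\sqrt{L\log n})$ cycles.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:gs}.
\end{IEEEproof}

\begin{theorem}\label{thm:ro}
For every $H$, the RO-BNSL algorithm returns an $\eps$-accurate matrix after at most $D\log(1/\eps)+O(rD\log(nL))$ cycles.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ro}.
\end{IEEEproof}

\subsection{Optimality of the Rate}

We start with the bound obtained by counting outputs.

\begin{proposition}\label{prop:count}
$N^*(\eps)\ge r(n-r)\log(1/\eps)-1$.
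\end{proposition}
\begin{IEEEproof}
A $p\times q$ block $X$ of a Haar unitary matrix of order $n\ge p+q$ has density proportional to $\det(I-XX^*)^{n-p-q}$ on $\{\|X\|<1\}$ \cite{For}. Let $H$ consist of $r$ rows of a Haar unitary matrix. For fixed $T$, the $r\times(n-r)$ matrix $HT$ is then uniform on that ball. So $T$ is $\eps$-accurate with probability $\eps^{r(n-r)}$. For each random seed, an algorithm with $N$ cycles has at most $2^N$ outputs. Hence $2^N\eps^{r(n-r)}\ge1/2$.
\end{IEEEproof}

For $r\le\lceil n/2\rceil$, Proposition~\ref{prop:count} and Theorem~\ref{thm:gs} give $N^*(\eps)=\Theta(D\log(1/\eps))$ with absolute constants for all $\eps\le1/n$, $\eps\le 1/4$. For larger $r$, counting outputs is not enough, and the form of the observations must be used.

A \emph{linear decision tree} is a binary tree whose inner nodes ask queries of the form $\tr(AG)\ge h$, with $A$ Hermitian and $h$ real, and whose leaves carry pre-coding matrices. Every deterministic algorithm under Assumption~\ref{as:bit} is such a tree. So are algorithms that probe with arbitrary covariance matrices, as in \cite{XZ}, or that compare the interference with a known threshold.

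\begin{theorem}\label{thm:lower}
There is a constant $C(n)$ with the following property. Let $t\ge1$ and $0<\beta\le1$. Suppose that a random linear decision tree has depth at most $t$ and at most $M$ leaves, and that for every $H$ of rank $r$ its output is $\eps$-accurate with probability at least $\beta$. Then
\[
\log M\ge D\log(1/\eps)-C(n)\log\bigl(t+\log(1/\eps)+1/\beta\bigr).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

The hard channels have $m$ strong singular values and $r-m$ weak ones, whose squares are slightly above $\eps$. The proof shows that the SU cannot separate the weak directions from the null space without almost determining the strong subspace, which has $D$ complex parameters. Hiding the answer in a Schur complement is an idea from the lower bounds for matrix-vector queries of Braverman \emph{et al.} \cite{BHSW}. The cells in the proof are a discrete form of the Macbeath regions used in approximating convex bodies by polytopes \cite{AM}.

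We can now state the main result.

\begin{theorem}\label{thm:main}
For all $1\le r<n$ and $0<\eps\le1/4$,
\[
\bigl|N^*(\eps)-D\log(1/\eps)\bigr|\le C(n)\log\log(1/\eps).
\]
The upper bound is attained by a deterministic algorithm that always succeeds. The lower bound holds even if the rank of $H$ is known to be $r$ and the required success probability is only $1/\log(1/\eps)$.
\end{theorem}
\begin{IEEEproof}
The upper bound is Theorem~\ref{thm:ro}. An algorithm with $N\le D\log(1/\eps)$ cycles is a random tree of depth at most $t=\lceil D\log(1/\eps)\rceil$ with at most $2^N$ leaves. Theorem~\ref{thm:lower} then gives the lower bound.
\end{IEEEproof}

\subsection{Long Learning Stages}\label{sec:long}

In \cite{NG1} the cycles are grouped into stages of length $K\ge2$. Within a stage, the SU measures one unknown strictly monotone function of the interference. As in that paper, we take the resulting order to be the only information: at the end of cycle $t$, the SU learns whether $\|Hx(t)\|\ge\|Hx(t')\|$ for every earlier cycle $t'$ of the same stage. Let $N_K^*(\eps)$ be the optimal number of cycles in this model.

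\begin{theorem}\label{thm:long}
Fix $n$ and $r$, let $\eps\to0$, and allow $K$ to depend on $\eps$. If $K$ stays bounded, then $N_K^*(\eps)=\Theta(D\log(1/\eps))$. If $K\to\infty$, then
\[
N_K^*(\eps)=(1+o(1))\,\frac{D\log(1/\eps)}{\log\bar K},\qquad \bar K=\min\{K,\log(1/\eps)\}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:long}.
\end{IEEEproof}

A stage of the BNSL algorithm with $\eta=\sqrt\eps$ has length of order $\log(1/\eps)$. With stages of that length, the optimal number of cycles is therefore asymptotic to $D\log(1/\eps)/\log\log(1/\eps)$.

\section{Conclusions}\label{sec:concl}

We determined the optimal rate of one-bit blind null-space learning for all numbers of antennas. The rate is governed by $D=\max_{s\le r}s(n-s)$. It is attained on every channel by a blind Gram--Schmidt technique, and it cannot be improved by randomization or by other linear threshold feedback. Long learning stages reduce the cost by a logarithmic factor, which we also identified.

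Some questions remain. We did not determine the second-order term in Theorem~\ref{thm:main}, or the leading constant for every fixed stage length $K$. Our algorithms replace the Jacobi technique, so the results give no new upper bound for that technique itself. Finally, like the convergence analysis in \cite{NG1}, ours assumes exact comparisons. The fast sweeps in particular compare probes of nearly equal interference power, and their behavior under measurement noise needs separate study.

\appendices

\section{Proof of Theorem~\ref{thm:gs}}\label{app:gs}

We first show that Sweep$(\lambda)$ preserves \eqref{eq:piv}, provided that all residuals start with $\nG w\le\lambda$. Let $w'$ and $w''$ be the results of steps 1 and 3 for a residual $w$ that is promoted, so that $\nG{w'}>\gamma\lambda$. By Cauchy--Schwarz, Lemma~\ref{lem:reduce} applies with $\mu=\lambda$. It gives $\nG{w'}\le(3n+1)\lambda$ and $|\ip{p_i}{w'}_G|\le3n\zeta\lambda$. A second application gives
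\[
|\ip{p_i}{w''}_G|\le9n^2\zeta^2\lambda\le\zeta\gamma\lambda/2,\qquad \nG{w''-w'}\le9n^2\zeta\lambda\le\gamma\lambda/2 .
\]
Hence $\gamma\lambda/2\le\nG{w''}\le4n\lambda$ and $|\ip{p_i}{w''}_G|\le\zeta\nG{w''}$. The bisection in step 4 yields $\nG{w''}\le\nu\le(1+\zeta^8/2)\nG{w''}$, so \eqref{eq:piv} holds with the new pivot included. The residuals that remain satisfy $\nG w\le\gamma\lambda$ by step 2. By induction they satisfy $\nG w\le\gamma^k$ after $k$ sweeps. There are at least $n-r$ of them, since there are at most $r$ pivots.

Every pivot lies in the span of those $e_i$ whose residuals have been promoted. The residual that started as $e_j$ is $e_j$ plus a vector in this span. Therefore the matrix $W$ whose columns are the residuals contains an identity submatrix of full width, and $\|Wy\|\ge\|y\|$ for all $y$. It follows that any $T$ with orthonormal columns in the range of $W$ satisfies
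\begin{equation}\label{eq:out}
\|HT\|^2\le\nF{HW}^2\le n\max_w\nG w^2\le n\max_w\nG w^2\,\|H\|^2 .
\end{equation}
This proves the interference bound.

A sweep that starts with $s$ pivots and promotes $j$ residuals makes at most $s(n-s)+jn$ line searches in step 1 and at most $jr$ in step 3. There are at most $r$ promotions in all. Thus $k$ sweeps make at most $kD+2nr$ line searches and $kn+10rb$ tests, which gives the stated number of cycles. For accuracy $\eps$ take $k=\lceil L/(2a)\rceil$. Since $b=a+O(\log n)$, the total is
\[
DL+O\bigl(D(a+\log n+a^{-1}L\log n)\bigr).
\]
The last claim follows because $L\ge\log n$.

\section{Proof of Theorem~\ref{thm:ro}}\label{app:ro}

All implied constants in this appendix are absolute, and $C_0$ makes $\xi$ as small as we need. We have $\xi\le g\le2\xi$ and $\zeta\le\gamma=\xi^{20}$. The first sweep creates at least one pivot, because $\nG{e_*}=1$. A fast sweep takes at most $2\ell D$ cycles and multiplies $\lambda$ by $g$. So the fast sweeps of one phase take at most $n^2(\ell+L)\le1/\xi$ cycles. Whatever bits are observed, $\theta$ changes by $O(h)$ per cycle on average over each search. Hence $\theta=O(h/\xi)$ throughout.

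Fix a phase. Let $d$ be the largest distance, in $\nG\cdot$, from a residual to the span of the pivots. Fast sweeps do not change $d$. Call the numbers $c(w,q)=\re\ip q{w/\lambda}_G$ the \emph{coordinates}. Call a state \emph{sound} if $d\le\lambda$ and all coordinates lie in $[-1,1]$. A phase starts in a sound state, because $\nG w\le\lambda$ for every residual. In a sound state, the eigenvalue bound after \eqref{eq:piv} gives
\begin{equation}\label{eq:sound}
\nG{w/\lambda}^2\le1+4s\le4n .
\end{equation}

\emph{Sweeps from a sound state.} Suppose that a fast sweep and all earlier ones in the phase start from sound states. By \eqref{eq:piv} and \eqref{eq:sound}, the probes in the search for $c=c(w,q)$ satisfy
\[
\tfrac12\nG{x_k}^2=\tfrac12(1+\theta)^2\nG q^2+(1+\theta)khc+\tfrac12k^2h^2\nG u^2
=\tfrac12+\theta+khc+O(h\xi^3).
\]
So each bit in step 2 is the sign of $c-z+O(\xi^3)$. The bit in step 1 is the sign of $c+\ell(\hat c'-c')+O(\xi^3)$, where $c'$ and $\hat c'$ belong to the preceding search. For the first search of the phase, take $c'=\hat c'=0$.

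Assume inductively that $|\hat c'-c'|\le2\xi$. Then the interval $J$ chosen in step 1 contains $c$, at distance at least $5\ell\xi$ from both ends. During step 2, $c$ stays within $O(\xi^3)$ of $J$. The final length of $J$ is $2(1+2\chi)\xi$, so
\[
|\hat c-c|\le(1+2\chi)\xi+O(\xi^3)\le2\xi .
\]
This closes the induction. It also shows that the final interval is not the topmost one, so there is no alarm. After the update, each coordinate, measured with the old $\lambda$, has modulus at most $(1+2\chi)\xi+O(\xi^3+n\zeta)\le g$. With the new $\lambda$, all coordinates again lie in $[-1,1]$.

\emph{The alarm.} Let $\lambda_j$ be the value of $\lambda$ at the start of fast sweep $j$. Let $k_0\ge2$ be the first $j$ with $\lambda_j<d$, and put $k_0=\infty$ if there is none. By the above, the sweeps before $k_0$ start from sound states and raise no alarm. In any state, $|c|\le\nG u$, and so for $k\ge2$,
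\[
\nG{x_k}^2-\nG{x_{k-1}}^2\ge h^2\nG u^2-O(h)(1+\nG u).
\]
If sweep $k_0+6$ is reached, some residual has $\nG u\ge g^{-6}\ge1/(64\xi h)$. For that residual the right side is positive, so the alarm is raised.

The phase therefore has at most $k_0+6$ fast sweeps, and the restored state is sound. By \eqref{eq:sound}, the call Sweep$(2\sqrt n\lambda)$ is legitimate. Since $2\sqrt n\gamma\le g^8$, the value of $\lambda$ at the end of the phase is no larger than the last value reached by the fast sweeps. If there was an alarm, this value is below $d$. Without a new pivot the distance $d$ would persist, so the call to Sweep must promote a residual. If there was no alarm, the algorithm stops.

\emph{Counting.} There are thus at most $r+1$ phases. Each call to Sweep takes $O(nrb)=O(D\ell)$ cycles. The decrease of $\lambda$ made by a fast sweep is never undone. Hence there are at most $1+L/(2\log(1/g))$ fast sweeps in all. As $\log(1/g)=\ell(1-O(\xi))$ and $L\xi\le1$, they take at most $DL+O(D\ell)$ cycles. The total is $D\log(1/\eps)+O(rD\ell)$, and $\ell=O(\log(nL))$. The residuals keep the form used for \eqref{eq:out}, and they end with $n\nG w^2\le\eps$. So the output is $\eps$-accurate.

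\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

The notation of the algorithms is not used here. We write $\ip AX=\tr(AX)$ for Hermitian matrices, and $C$ for constants that depend only on $n$. Put
\[
Q=\lceil t+\log(1/\eps)+1/\beta\rceil+Q_0,\qquad c=Q^{-C_1},\qquad \Lambda=4(7/c^2)^n,\qquad \kappa=\frac1{Q\Lambda}.
\]
The constant $C_1(n)$ is fixed after Lemma~\ref{lem:bad}, and $Q_0(n)$ is then taken sufficiently large. The constants $C$ depend on neither. In particular, $C\kappa\Lambda=C/Q$ is as small as we need. Let
\[
\tau_1=\dots=\tau_m=1,\qquad \tau_{a+1}=\kappa^2\tau_a\quad(m\le a<r),\qquad \delta=\frac{\eps}{\kappa^2\tau_r}.
\]
Since $\log(\delta/\eps)=O(\log Q)$, the theorem is trivial if $\delta>1$. So assume $\delta\le1$.

\subsection{The Channel Distribution}

Let $v_a=e_a$ for $a\le m$, and let $v_{m+1},\dots,v_n$ be a uniformly random orthonormal basis of the span of $e_{m+1},\dots,e_n$. Let $V_j$ be the span of $v_{j+1},\dots,v_n$, and let $\Pi_j$ be the orthogonal projection on $V_j$. Given the basis, choose independently, for $a\le r$, a number $\alpha_a$ uniform in $[1,2]$ and a vector $b_a$ uniform in the ball of radius $\kappa$ in $V_a$. Define
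\[
y_a=\alpha_av_a+b_a,\qquad Y=\sum_{a=1}^r\frac{\tau_a}{\alpha_a}\,y_ay_a^*,\qquad
F_B=\begin{bmatrix}I_m&B\\0&\sqrt\delta\,I_{n-m}\end{bmatrix},\qquad G=F_B^*YF_B .
\]
Here $B$ is independent of the rest and uniform on a set $\mathcal B$. This set is a maximal subset of $\{B\in\comp^{m\times(n-m)}:\nF B\le1\}$ whose points are more than $C_2\sqrt\delta$ apart. The constant $C_2(n)$ is fixed in the last step. Comparing volumes gives
\begin{equation}\label{eq:pack}
|\mathcal B|\ge(C_2^2\delta)^{-D}.
\end{equation}
The matrix $G$ is positive semidefinite of rank $r$, so it comes from a channel. Also $\tr G\le C$ and $\|F_B^{-1}\|\le3/\sqrt\delta$. By fixing the random seed, we may assume that the tree is deterministic and succeeds with probability at least $\beta$ under this distribution.

We use the following estimate twice. For a nonzero Hermitian $A$ on $\comp^k$, $k\le n$, and real $h$,
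\begin{equation}\label{eq:anti}
\vol\{x\in\comp^k:\|x\|\le2,\ |x^*Ax-h|\le\omega\}\le C\omega/\|A\| .
\end{equation}
To see this, work in an eigenbasis of $A$ and fix every coordinate except one whose eigenvalue has modulus $\|A\|$. That coordinate is confined to an annulus of area at most $2\pi\omega/\|A\|$.

\subsection{Cells}

Delete the queries with $A=0$ and scale the others so that $\|A\|=1$. Delete also those with $|h|>Q$, since their outcome is the same for all our channels. At each leaf, with output $T$, add a last query $\ip{TT^*}G\ge0$ that does not affect the output. The depth is now at most $Q$.

Consider a node reached through queries $(A_1,h_1),\dots,(A_k,h_k)$, and numbers $s_1,\dots,s_k$ of the form $\pm2^j$ with $j$ an integer and $|j|\le Q^2$. The Hermitian matrices $G$ that reach the node and satisfy
\[
1\le\frac{\ip{A_i}G-h_i}{s_i}<2\qquad(1\le i\le k)
\]
form a \emph{cell}, if there are any. The cells of a node are disjoint unions of faces of an arrangement of $O(Q^3)$ hyperplanes in $\mathbb R^{n^2}$. An arrangement of $p$ hyperplanes there has at most $(2p+1)^{n^2}$ faces. Hence a node has at most $Q^C$ cells. Each cell has at most $4Q^2+2$ child cells at the next depth.

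Call the sample \emph{regular} if $G$ lies in a cell at every node of its path. We claim that this fails with probability at most $\beta/4$. Let $x$ be $y_1/\sqrt{\alpha_1}$ times an independent uniform phase. Then $Y=xx^*+Y_0$ with $Y_0$ independent of $x$. Moreover $\|x\|\le2$, and $x$ has density at most $C\kappa^{-2n}$. Since $\|F_BAF_B^*\|\ge\delta/9$, estimate \eqref{eq:anti} gives, for each query,
\[
\Pr\bigl(|\ip AG-h|<2^{-Q^2}\bigr)\le C\kappa^{-2n}\delta^{-1}2^{-Q^2}.
\]
There are at most $2^Q$ queries, and $\delta\ge2^{-Q}$ and $\beta\ge1/Q$. A union bound proves the claim.

Now fix $B$ and write $F=F_B$. We say that a Hermitian matrix $Z$ lies in a cell, or reaches a node, if $F^*ZF$ does. For a cell $\sigma$ define the norm
\[
\|X\|_\sigma=\max\Bigl\{\nF X,\ \max_i\frac{|\ip{A_i}{F^*XF}|}{|s_i|}\Bigr\}.
\]
It does not decrease from a cell to its children. For $Y\in\sigma$, the definition of a cell gives two facts:
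\begin{align}
Z\in\sigma&\ \Longrightarrow\ \|Z-Y\|_\sigma\le\max\{1,\nF{Z-Y}\},\label{eq:same}\\
\|X\|_\sigma<1&\ \Longrightarrow\ Y+X\text{ reaches the node of }\sigma.\label{eq:stay}
\end{align}

Let $m\le j<r$. A Hermitian matrix $W$ is \emph{supported on $V_j$} if $W=\Pi_jW\Pi_j$. Call $\sigma$ \emph{$j$-open} if every such $W$ equals $\Pi_jX\Pi_j$ for some Hermitian $X$ with $\|X\|_\sigma\le\Lambda\nF W$. The cell at the root is $j$-open. If $\sigma$ is not $j$-open, then the image of the unit ball of $\|\cdot\|_\sigma$ under $X\mapsto\Pi_jX\Pi_j$ misses a point of norm at most $1/\Lambda$. A separating hyperplane gives a matrix $W_\sigma$ supported on $V_j$ with
\begin{equation}\label{eq:sep}
\nF{W_\sigma}=1,\qquad |\ip{W_\sigma}X|\le\|X\|_\sigma/\Lambda\quad\text{for all Hermitian }X.
\end{equation}
Fix one such matrix, depending only on $\sigma$, $j$, $B$ and $v_1,\dots,v_j$.

Call a regular sample \emph{$j$-bad} if some cell on its path is not $j$-open, and the first such cell $\sigma$ has $|v_{j+1}^*W_\sigma v_{j+1}|\le c$.

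\subsection{Open Cells Hide the Next Weak Direction}

\begin{lemma}\label{lem:bad}
For $m\le j<r$, the probability that the sample is $j$-bad is at most $Q^Cc$.
\end{lemma}
\begin{IEEEproof}
Condition on $B$ and $v_1,\dots,v_j$. Write matrices in a fixed orthonormal basis that begins with $v_1,\dots,v_j$. Let $\theta=Y-\Pi_jY\Pi_j$ be the part of $Y$ in the first $j$ rows and columns. Then
\[
Y=\theta+\psi(\theta)+S,\qquad \psi(\theta)=\theta_{21}\theta_{11}^{-1}\theta_{12},\qquad S=\sum_{a>j}\frac{\tau_a}{\alpha_a}y_ay_a^*,
\]
where $\psi(\theta)$ is placed in the lower right block. Both $\psi(\theta)$ and $S$ are supported on $V_j$, and $\nF S\le C\kappa^2\tau_j$.

For $a\le j$, row $a$ of $\theta$, from the diagonal on, is $\tau_ay_a^*$ plus a function of $y_1,\dots,y_{a-1}$. So the map from $(y_1,\dots,y_j)$ to $\theta$ is injective with constant Jacobian. Thus $\theta$ is uniform on a set $\Theta$, and it is independent of $(v_{j+1},S)$. Let $\Theta^+$ be the larger set obtained by allowing $\alpha_a\in[1/2,5/2]$ and $\|b_a\|\le2\kappa$. Then $\vol\Theta^+\le2^{n^2}\vol\Theta$.

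We need two properties of these sets. Let $\Sigma_a(X)$ be the Schur complement of the leading $a\times a$ block of $X$. With blocks taken accordingly,
\begin{equation}\label{eq:schur}
\Sigma_a(X)-\Sigma_a(X')=U(X)^*(X-X')U(X'),\qquad U(X)=\begin{bmatrix}-X_{11}^{-1}X_{12}\\I\end{bmatrix}.
\end{equation}
This follows by expanding, since $XU(X)$ has blocks $0$ and $\Sigma_a(X)$. Suppose that the first $a$ steps of Gaussian elimination on $X$ give parameters in the ranges allowed for $\Theta^+$. The matrix $[E_1\ E_2]$ with rows $y_1^*/\alpha_1,\dots,y_a^*/\alpha_a$ is then within $C\kappa$ of $[I\ 0]$. So $X_{11}^{-1}X_{12}=E_1^{-1}E_2$ has norm at most $C\kappa$.

First take $a=j$ in \eqref{eq:schur}. We have $\Sigma_j(\theta)=-\psi(\theta)$, and the lower right block of $\theta-\theta'$ is zero. Hence
\begin{equation}\label{eq:lip}
\nF{\psi(\theta)-\psi(\theta')}\le C\kappa\nF{\theta-\theta'}\qquad(\theta,\theta'\in\Theta^+).
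\end{equation}
Next take $a=0,\dots,j-1$ in turn. The first row of $\Sigma_a(\theta)$ is $\tau_{a+1}y_{a+1}^*$. By induction on $a$, changing $\theta\in\Theta$ by at most $\kappa\tau_j/8$ changes each $y_a$ by at most $\kappa/2$. So the changed matrix lies in $\Theta^+$.

Let $\sigma$ be a $j$-open cell, and let $\Theta_\sigma$ be the set of $\theta'\in\Theta^+$ such that $\theta'+\psi(\theta')$ reaches the node of $\sigma$. We claim that for every value of $S$,
\begin{equation}\label{eq:vol}
\vol\{\theta\in\Theta:\theta+\psi(\theta)+S\in\sigma\}\le2^{n^2}\vol\Theta_\sigma .
\end{equation}
Apply the definition of $j$-open to an orthonormal basis of the matrices supported on $V_j$, and extend linearly. This gives a linear map $R$ with $\Pi_jR(W)\Pi_j=W$ and $\|R(W)\|_\sigma\le n\Lambda\nF W$. Put $R_1(W)=R(W)-W$, so that $\nF{R_1(W)}\le n\Lambda\nF W$.

For $\theta$ in the set on the left of \eqref{eq:vol}, consider the map
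\[
W\longmapsto\psi(\theta+R_1(W))-\psi(\theta)-S
\]
on the ball $\nF W\le2\nF S$. On this ball $\nF{R_1(W)}\le C\Lambda\kappa^2\tau_j\le\kappa\tau_j/8$, so $\theta+R_1(W)\in\Theta^+$. By \eqref{eq:lip} the map has Lipschitz constant at most $C\kappa\Lambda\le1/3$, and it sends the ball into itself. Let $W$ be its fixed point, and put $\theta'=\theta+R_1(W)$. Then
\[
\theta'+\psi(\theta')=\bigl(\theta+\psi(\theta)+S\bigr)+R(W),\qquad \|R(W)\|_\sigma<1 .
\]
By \eqref{eq:stay}, $\theta'\in\Theta_\sigma$. For two points $\theta_1,\theta_2$, the fixed point equations and \eqref{eq:lip} give
\[
\nF{\theta_1-\theta_2}\le\nF{\theta_1'-\theta_2'}+\tfrac13\bigl(\nF{\theta_1'-\theta_2'}+\nF{\theta_1-\theta_2}\bigr).
\]
So $\theta$ is a $2$-Lipschitz function of $\theta'$, which proves \eqref{eq:vol}.

Let $\mathcal V_\sigma$ be the set of unit vectors $v\in V_j$ such that $|v^*W_{\sigma'}v|\le c$ for some child $\sigma'$ of $\sigma$ that is not $j$-open. The vector $v_{j+1}$ is distributed as the direction of a uniform point in the unit ball of $V_j$, and $\|W_{\sigma'}\|\ge n^{-1/2}$. Hence \eqref{eq:anti} gives $\Pr(v_{j+1}\in\mathcal V_\sigma)\le CQ^2c$.

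A $j$-bad sample has $Y\in\sigma$ and $v_{j+1}\in\mathcal V_\sigma$ for some $j$-open $\sigma$. By independence and \eqref{eq:vol}, its probability is at most
\[
CQ^2c\sum_\sigma\frac{2^{n^2}\vol\Theta_\sigma}{\vol\Theta}.
\]
Each $\theta'$ reaches at most $Q+1$ nodes, so it lies in at most $(Q+1)Q^C$ of the sets $\Theta_\sigma$. Together with $\vol\Theta^+\le2^{n^2}\vol\Theta$, this proves the lemma.
\end{IEEEproof}

Choose $C_1$ so that the bound in Lemma~\ref{lem:bad} is at most $1/(4nQ)\le\beta/(4n)$. Call a sample \emph{good} if it is regular, is not $j$-bad for any $j$, and receives an $\eps$-accurate output. A sample is good with probability at least $\beta/2$.

\subsection{The Last Cell of a Good Sample Is Small}

\begin{lemma}\label{lem:small}
Let $\sigma$ be the last cell on the path of a good sample. Every positive semidefinite $Z\in\sigma$ satisfies $\tr Z\le C(1+\tr Z_{11})$, where $Z_{11}$ is its leading $m\times m$ block.
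\end{lemma}
\begin{IEEEproof}
Let $T$ be the output, let $A=FTT^*F^*$, and let $P$ be the orthogonal projection on the range of $A$. Then $A\succeq(\delta/9)P$. Since $T$ is $\eps$-accurate, the number $s$ that $\sigma$ assigns to the added query satisfies $0<s\le C\eps$. Consequently
\begin{equation}\label{eq:PZ}
\ip PZ\le18s/\delta\le C\kappa^2\tau_r\qquad\text{for all positive semidefinite }Z\in\sigma .
\end{equation}
Let $E$ be the $r\times n$ matrix with rows $y_a^*/\alpha_a$. Then $Y\succeq\tau_rE^*E$, and $\|Ex\|\ge\|(I-\Pi_r)x\|-C\kappa\|x\|$ for all $x$. So \eqref{eq:PZ} with $Z=Y$ gives $\|(I-\Pi_r)P\|\le C\kappa$. The two projections have the same rank, and therefore
\begin{equation}\label{eq:close}
\|P-\Pi_r\|\le C\kappa .
\end{equation}

We claim that $\sigma$ is not $j$-open for any $m\le j<r$. Otherwise there is an $X$ with $\Pi_jX\Pi_j=\Pi_j$ and $\|X\|_\sigma\le\sqrt n\Lambda$. In particular $\Pi_rX\Pi_r=\Pi_r$. The matrix $\hat A=A/\tr A$ is positive semidefinite with trace one, and $\hat A=P\hat AP$. So \eqref{eq:close} gives $\ip{\hat A}X\ge1-C\kappa\Lambda>1/2$. But the added query gives
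\[
|\ip{\hat A}X|\le9\sqrt n\Lambda s/\delta\le C\Lambda\kappa^2<1/2,
\]
a contradiction.

For each $m\le j<r$, the path thus has a first cell that is not $j$-open. Let $W_j$ be its matrix from \eqref{eq:sep}. Then $|\ip{W_j}X|\le\|X\|_\sigma/\Lambda$ for all $X$. Since the sample is not $j$-bad, $|v_{j+1}^*W_jv_{j+1}|>c$.

Let $Z\in\sigma$ be positive semidefinite, and put $z_j=\ip{\Pi_j}Z$. We have $|\ip{W_j}Y|\le\ip{\Pi_j}Y\le C\kappa^2$ and $\nF Y\le C$. By \eqref{eq:same}, \eqref{eq:PZ} and \eqref{eq:close},
\[
|\ip{W_j}Z|\le\varrho\quad(m\le j<r),\qquad z_r\le\varrho,\qquad\text{where }\varrho=(C+\tr Z)/\Lambda .
\]
Split $V_j$ into $v_{j+1}$ and $V_{j+1}$, and let $x=v_{j+1}^*Zv_{j+1}=z_j-z_{j+1}$. Since $Z\succeq0$ and $\|W_j\|\le1$,
\[
\varrho\ge|\ip{W_j}Z|\ge cx-2\sqrt{xz_{j+1}}-z_{j+1}\ge\frac{cx}2-\Bigl(1+\frac2c\Bigr)z_{j+1}.
\]
It follows that $z_j+\varrho\le(7/c^2)(z_{j+1}+\varrho)$. Iterating from $j=r-1$ down to $j=m$ gives
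\[
z_m\le2(7/c^2)^n\varrho=(C+\tr Z)/2 .
\]
As $\tr Z=\tr Z_{11}+z_m$, the lemma follows.
\end{IEEEproof}

\subsection{Counting the Leaves}

At least $\beta|\mathcal B|/2$ values of $B$ admit a good sample. Choose one good sample for each. Suppose that the samples $(B,Y)$ and $(B',Y')$ give matrices $G$ and $G'$ in the same last cell. Apply Lemma~\ref{lem:small} to the first sample and to
\[
Z=(F_B^{-1})^*G'F_B^{-1}=\begin{bmatrix}I&\Delta\\0&I\end{bmatrix}^*Y'\begin{bmatrix}I&\Delta\\0&I\end{bmatrix},\qquad \Delta=\frac{B'-B}{\sqrt\delta}.
\]
Since $Z_{11}=Y'_{11}$, we obtain $\tr Z\le C$. On the other hand $Y'\succeq[E_1\ E_2]^*[E_1\ E_2]$, where $[E_1\ E_2]$ has rows $(y'_a)^*/\alpha'_a$, $a\le m$, and is within $C\kappa$ of $[I\ 0]$. Thus
\[
\sqrt{\tr Z}\ge\nF{E_1\Delta+E_2}\ge\nF\Delta/2-1 .
\]
So $\nF\Delta\le C$, with a constant that does not depend on $C_2$. Taking $C_2$ to be this constant forces $B=B'$.

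The chosen samples therefore lie in distinct last cells, of which there are at most $MQ^C$. By \eqref{eq:pack},
\[
MQ^C\ge\frac\beta2\Bigl(\frac{\kappa^2\tau_r}{C_2^2\,\eps}\Bigr)^{D}.
\]
Both $1/\beta$ and $1/(\kappa^2\tau_r)$ are bounded by powers of $Q$ that depend only on $n$. Taking logarithms proves Theorem~\ref{thm:lower}.

\section{Proof of Theorem~\ref{thm:long}}\label{app:long}

\emph{Lower bounds.} We may assume that the algorithm uses $N\le D\log(1/\eps)$ cycles. Each cycle inserts one probe into the known order of its stage, so it has at most $\min\{K,N\}$ outcomes. The algorithm is therefore a random linear decision tree of depth at most $N^2$ with at most $\min\{K,N\}^N$ leaves. Theorem~\ref{thm:lower} gives
\[
N\log\min\{K,N\}\ge(1-o(1))D\log(1/\eps).
\]
Since $\log\min\{K,N\}\le\log\bar K+\log D$, both lower bounds follow.

\emph{Upper bounds.} For bounded $K$, run the GS-BNSL algorithm and repeat the previous probe at the start of each stage. This at most doubles the number of cycles.

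Now let $K\to\infty$. We run the GS-BNSL algorithm with $a=\lceil\sqrt{L\log n}\rceil$ and a different line search. Put $J=\lceil\bar K/(\log\bar K)^2\rceil$ and $h=\zeta^7$. For small $\eps$ we have $2\le J\le1/\zeta$. In every stage, as soon as $e_*$ is known, the SU transmits the $2J+1$ reference probes $\sqrt{1+jh}\,e_*$, $|j|\le J$.

Consider a line search for $c=\ip pw_G/\nG p^2$, with $|c|\le\rho$. By Appendix~\ref{app:gs}, both calls to Reduce have $\nG w\le\rho/\zeta$. Suppose the SU knows that $|\re c-z|\le\varrho$, where $z\in[-\rho,\rho]$ and $\varrho\ge\zeta\rho$. It transmits $x=p+\omega(w-zp)$ with $\omega=Jh/(2\varrho)$. Then $y=2\omega(\re c-z)$ lies in $[-Jh,Jh]$, and
\[
\nG x^2=\nG p^2(1+y)+\omega^2\nG{w-zp}^2 .
\]
The last term is at most $J^2h^2/\zeta^4\le h\zeta$. With \eqref{eq:piv}, this gives $\bigl|\nG x^2-1-y\bigr|\le3h\zeta\le h/2$. The position of $x$ among the reference probes therefore confines $y$ to an interval of length $2h$. So one cycle replaces $\varrho$ by $\varrho/J$. If necessary, the new $z$ is moved to the nearest point of $[-\rho,\rho]$. Replacing $w$ by $-iw$ treats the imaginary part of $c$. Hence $2\lceil b/\log J\rceil$ cycles give the accuracy of Lemma~\ref{lem:search}.

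The algorithm makes $(1+o(1))DL/(2b)$ line searches, and $b/\log J\to\infty$. Together they take $(1+o(1))DL/\log J$ cycles, and $\log J=(1+o(1))\log\bar K$. The tests take $O(\sqrt L)$ cycles, even if a test split by a stage boundary is repeated. The reference probes take a vanishing fraction of the total, because $J=o(K)$ and $J=o(L/\log\bar K)$. This completes the proof.

\end{document}
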